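\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{lem}[Theor]{Lemma}
\newtheorem{prop}[Theor]{Proposition}
\newtheorem{cor}[Theor]{Corollary}
\newtheorem{defn}[Theor]{Definition}
\newtheorem{construction}[Theor]{Construction}
\newtheorem{ex}[Theor]{Example}
\newtheorem{rem}[Theor]{Remark}
\newtheorem{question}[Theor]{Question}
\newtheorem{warning}[Theor]{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
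\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Verschiebung and non-liftable $F$-split varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Frobenius split scheme lifts modulo $p^2$, and Achinger and Zdanowicz raised the question whether every Frobenius split variety lifts to the ring of Witt vectors. We answer it in the negative for every prime $p$, by constructing an integral projective Frobenius split variety which lifts neither modulo $p^3$ nor to characteristic zero. The variety can be taken smooth outside a subset of arbitrarily large codimension, but it is not normal. The obstruction is a quadratic relation for a Verschiebung operator which every lifting is forced to carry. The same relation shows that the canonical lifting modulo $p^2$ has no functorial extension modulo $p^3$, even for affine spaces.
\end{abstract}

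\tableofcontents

\section{Introduction.}

\subsection{Motivating the lifting problem.}

Let $X$ be a scheme over $\Fp$. A \textbf{Frobenius splitting} of $X$ is an additive map $\sigma:\OO_X\to\OO_X$ such that $\sigma(1)=1$ and $\sigma(a^pb)=a\sigma(b)$. A scheme which admits one is called \textbf{$F$-split}. This notion, introduced by Mehta and Ramanathan \cite{MR85}, rules out many pathologies of characteristic $p$. One reason is the following classical theorem (see \cite[8.5]{Ill96} and \cite{Zda18}).

\begin{Theor}\label{classical}
Every $F$-split scheme has a flat lifting over $\Z/p^2$.
\end{Theor}

Zdanowicz \cite{Zda18} observed that a splitting singles out a particular lifting, which lives inside the Witt vectors of length two.

\begin{construction}\label{canonical}
Let $\sigma$ be a Frobenius splitting of $X$, and let $V:\OO_X\to\W_2(\OO_X)$ be the Verschiebung. The \textbf{canonical lifting} of $(X,\sigma)$ is the scheme with structure sheaf
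$$
\OO_\sigma:=\W_2(\OO_X)/V(\ker\sigma).
$$
It is functorial for morphisms which commute with the splittings.
\end{construction}

Many $F$-split varieties over an algebraically closed field $k$ are known to lift all the way to $\W(k)$. This holds for abelian varieties, and more generally for smooth projective varieties with trivial tangent bundle \cite{MS87}, and for K3 surfaces \cite{Nyg83}. Bernasconi, Brivio, Kawakami and Witaszek proved it for all normal projective surfaces \cite{BBKW24}. Brantner and Taelman lift ordinary Calabi--Yau varieties under a torsion-freeness hypothesis \cite{BT24}, and Takamatsu lifts quasi-$F$-split strict Calabi--Yau threefolds and fourfolds in odd characteristic \cite{Tak26}.

Achinger and Zdanowicz record in \cite[\S 1.7]{AZ21} that they know no $F$-split variety without a lifting over $\W(k)$, and that they could not continue their canonical liftings beyond $p^2$. For normal projective varieties, the existence of a lifting is stated as a folklore conjecture in \cite[\S 1]{BBKW24}. We are led to the following.

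\begin{question}\label{main_question}
Does every $F$-split variety lift to $\W(k)$, or at least to some ring of characteristic zero? Can Construction \ref{canonical} be continued modulo $p^3$?
\end{question}

We will show that the answer to each part is no.

\subsection{Formulation of the main results.}

Magidson's description of Witt vectors \cite{Mag24} replaces Witt coordinates by the operators $F,V,\delta$ and the relations between them, and recovers a ring $R$ from $\W(R)$ as the quotient by $V$. From this point of view, Construction \ref{canonical} is a recipe for turning $V$ into $p\sigma$. The relations include the \textbf{product formula}
\begin{equation}\label{product}
V(x)V(y)=pV(xy).
\end{equation}
If $V$ becomes $p\sigma$, then this formula is empty modulo $p^2$. Modulo $p^3$ it says that $\sigma$ is multiplicative, which happens only for perfect rings. Hence the construction cannot be continued inside the Witt vectors (Proposition \ref{no_witt}).

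This does not yet obstruct anything, since an arbitrary lifting has no reason to carry a Verschiebung. We will build a variety all of whose liftings do carry one. The Verschiebung will be the transfer for an action of the cyclic group $G=\Z/p$.

\begin{construction}\label{cyclic_intro}
Let $d\geq1$, and let $G$ act on $(\PP^d_{\Fp})^p$ by cyclic permutation of the factors. The \textbf{cyclic power} is the quotient
$$
q:(\PP^d_{\Fp})^p\longrightarrow Y_d:=(\PP^d_{\Fp})^p/G.
$$
The transfer $V=\sum_{g\in G}g$ maps $q_*\OO$ onto an ideal of $\OO_{Y_d}$, and we let $Z_d\subset Y_d$ be the closed subscheme it defines. We will see that $Z_d\simeq\PP^d_{\Fp}$, in analogy with the isomorphism $\W(R)/V\simeq R$.

The \textbf{pinched cyclic power} $X_d$ is obtained from $Y_d\times\PP^1$ by identifying $Z_d\times\{0\}$ with $Z_d\times\{\infty\}$ (Construction \ref{pinch}).
\end{construction}

The following theorem is our main result.

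\begin{Theor}\label{main_theorem}
Let $p$ be any prime. Let $d\geq2$ if $p$ is odd, and $d\geq3$ if $p=2$.
\begin{enumerate}
\item The scheme $X_d$ is a geometrically integral projective $F$-split variety over $\Fp$ of dimension $pd+1$. It is smooth outside a closed subset of codimension $d(p-1)$.
\item Let $\Lambda$ be a local ring of residue characteristic $p$ whose maximal ideal is principal and nilpotent. Then $X_d$ lifts to $\Lambda$ if and only if $p^2=0$ in $\Lambda$. In particular, $X_d$ does not lift to $\W_3(k)$ for any perfect field $k$.
\item The variety $X_d$ has no lifting, and no formal lifting, over any noetherian local ring of residue characteristic $p$ in which $p$ is not nilpotent.
\end{enumerate}
Statements 2 and 3 already hold for an affine open subset of $X_d$.
\end{Theor}

Thus Theorem \ref{classical} is optimal in every characteristic, both for projective varieties and for $F$-pure domains of finite type. The obstruction is a substitute for (\ref{product}). It is a quadratic relation which every transfer satisfies up to cubic terms (Proposition \ref{quadratic}), and which no splitting of a field with two $p$-independent elements can satisfy.

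\begin{warning}
The variety $X_d$ is not normal, and its normalization $Y_d\times\PP^1$ lifts to $\Z_p$. We do not settle the conjecture of \cite{BBKW24} for normal varieties, nor its smooth case. Theorem \ref{main_theorem} shows that normality cannot be dropped from the conjecture, and cannot be replaced by regularity up to any fixed codimension.
\end{warning}

For $d=1$ the behaviour is different, and it separates the two forms of the lifting problem.

\begin{Theor}\label{ramified}
Let $p\geq5$. The projective $F$-split variety $X_1$, of dimension $p+1$, has a projective lifting over $\Z_p[\zeta_p]$, but it does not lift to $\W_{p+1}(k)$ for any perfect field $k$.
\end{Theor}

As an application of the same obstruction, we answer the last part of Question \ref{main_question} using only smooth varieties.

\begin{Theor}\label{functorial}
Let $\mathcal S$ be the category of finitely generated polynomial $\Fp$-algebras endowed with a Frobenius splitting, and of ring maps which commute with the splittings. There is no functor from $\mathcal S$ to flat $\Z/p^3$-algebras whose reduction modulo $p$ is isomorphic to the forgetful functor.
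\end{Theor}

\section*{Notation and terminology.}

All rings are commutative, and a variety is an integral separated scheme of finite type over a field. We fix a prime $p$ and put $G=\Z/p$. For a field $k$ of characteristic $p$ and an $\Fp$-scheme $X$, we write $X_k$ for the base change.

Let $(\Lambda,\m)$ be a local ring with residue field $k$. A \textbf{lifting} of $X$ to $\Lambda$ is a flat $\Lambda$-scheme together with an isomorphism of its special fiber with $X_k$. We use the same word for $k$-schemes and $k$-algebras. A \textbf{formal lifting} is a compatible system of liftings over the rings $\Lambda/\m^n$. A lifting of a pair $Z\subset X$ is a lifting of $X$ with a flat closed subscheme whose special fiber is $Z_k$.

A \textbf{principal Artin ring} is a local ring whose maximal ideal is principal and nilpotent. Every nonzero element of such a ring is a unit times a power of a generator of the maximal ideal.

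\section*{Acknowledgements.}

This text borrows several known ideas. The isomorphism of Lemma \ref{tate} is the classical Tate diagonal (see \cite[\S III.1]{NS18}), and the link between cyclic powers and Witt vectors is the basis of Kaledin's work \cite{Kal18}. Splittings of symmetric powers appear in \cite{KT01}. The trace identity (\ref{frobenius}) goes back to Frobenius and is familiar from the theory of pseudo-characters \cite{Tay91}. The use of depth to lift a quotient map is due to Schlessinger \cite{Sch71}. The negative half of Theorem \ref{ramified} is in the spirit of Miki's results \cite{Mik74} on cyclic extensions of $p$-adic fields with imperfect residue field.

\section{Preliminaries.}

\subsection{Recollection on Cartier rings.}

We begin by recalling the structure carried by the Witt vectors, following \cite{Mag24}. It was found independently by Drinfeld, see \cite{BMV26}.

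\begin{defn}
A \textbf{Cartier ring} is a ring $A$ with a ring endomorphism $F$ and an additive endomorphism $V$ satisfying $FV=p$ and the \textbf{projection formula}
$$
V(F(x)y)=xV(y).
$$
It is a \textbf{$\delta$-Cartier ring} if $F(x)=x^p+p\delta(x)$ for a given $\delta$-structure satisfying $\delta(Vx)=x-p^{p-2}V(x^p)$.
\end{defn}

By the main theorem of \cite{Mag24}, the functors $R\mapsto\W(R)$ and $A\mapsto A/V$ are inverse equivalences between rings and $V$-complete $\delta$-Cartier rings. The proofs in this subsection use the relations, and not the equivalence itself. The product formula (\ref{product}) is the computation $V(x)V(y)=V(FV(x)y)=pV(xy)$. If $R$ is an $\Fp$-algebra, then in $\W(R)$ we also have $V(1)=p$ and $F[r]=[r^p]$, where $[r]$ is the Teichm\"uller representative.

\begin{proof}[Proof of Theorem \ref{classical}]
In $\W_2(\OO_X)$ we have $[a]V(b)=V(a^pb)$ and $V(a)V(b)=0$, so $V(\ker\sigma)$ is an ideal. It is quasi-coherent, because $\ker\sigma\subset F_*\OO_X$ is. The kernel of $\OO_\sigma\to\OO_X$ is identified with $\OO_X$ by $V(b)\mapsto\sigma(b)$. Under this identification $p[a]=V(a^p)$ goes to $a$. Therefore the kernel is $p\OO_\sigma$, and multiplication by $p$ is an isomorphism $\OO_\sigma/p\to p\OO_\sigma$. This says that $\OO_\sigma$ is a flat lifting of $\OO_X$.
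\end{proof}

The next proposition is an analogue of our obstruction.

\begin{prop}\label{no_witt}
Let $B$ be a flat $\Z/p^3$-algebra and $R=B/p$. If the projection $\W(R)\to R$ lifts to a ring map $\phi:\W(R)\to B$, then $R$ is perfect.
\end{prop}

\begin{proof}
By flatness, $pB/p^2B\simeq R\simeq p^2B$. Define an additive map $\theta:\W(R)\to R$ by $\phi(Vx)\equiv p\,\theta(x)$ modulo $p^2$. Then $\theta(1)=1$, and (\ref{product}), read in $p^2B$, gives $\theta(x)\theta(y)=\theta(xy)$. The projection formula $V([r^p])=[r]V(1)$ gives $\theta([r^p])=r$. Hence $r=\theta([r])^p$ for every $r\in R$, and $r^p=0$ implies $r=0$.
\end{proof}

\begin{ex}
Let $E$ be an ordinary elliptic curve over a perfect field $k$. As a first step towards higher canonical liftings, \cite[\S 1.7]{AZ21} proposes to check whether the Serre--Tate lifting of $E$ over $\W_n(k)$ admits a closed immersion into $\W_n(E)$. For $n\geq3$ it does not. Such an immersion would be an isomorphism on reduced subschemes, so Proposition \ref{no_witt} would apply to every affine open subset of $E$.
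\end{ex}

\subsection{Liftings and depth.}

In this subsection $(\Lambda,\m)$ is an artinian local ring with residue field $k$. Recall that flat $\Lambda$-modules are free, that Nakayama's lemma holds for all $\Lambda$-modules, and that a lifting of an affine scheme to $\Lambda$ is affine.

\begin{lem}\label{injective}
Let $M\to M'$ be a map of $\Lambda$-modules with $M'$ flat. If $M/\m M\to M'/\m M'$ is injective, then $M\to M'$ is injective and has flat cokernel.
\end{lem}

\begin{proof}
Choose elements of $M$ lifting a basis of $M/\m M$. They generate $M$, and their images are part of a basis of the free module $M'$.
\end{proof}

Let $A$ be a noetherian $k$-algebra, $\mathfrak a\subset A$ an ideal, and $U\subset\Spec A$ the complement of its zero locus. We say that $\mathfrak a$ has \textbf{depth at least $n$} if it contains a regular sequence of length $n$. By \cite[Expos\'e III]{SGA2}, depth at least $2$ implies $\Gamma(U,\OO)=A$, and depth at least $3$ implies in addition $H^1(U,\OO)=0$.

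\begin{lem}\label{depth}
Keep this notation.
\begin{enumerate}
\item Suppose that $\mathfrak a$ has depth at least $2$. Let $\wt A$ be a lifting of $A$, and let $\wt U\subset\Spec\wt A$ be the open subscheme with underlying space $U$. Then $\Gamma(\wt U,\OO)=\wt A$.
\item Suppose that $\mathfrak a$ has depth at least $3$. Let $\wt U$ be any lifting of $U$. Then $\Gamma(\wt U,\OO)$ is a lifting of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $\Lambda$-module $M$ of finite length, put $T(M)=\Gamma(\wt U,\OO_{\wt U}\otimes_\Lambda M)$. In both cases $T$ is left exact and $T(k)=A$. In the first case, the map $\wt A\otimes_\Lambda M\to T(M)$ is an isomorphism by induction on the length of $M$, and we take $M=\Lambda$.

In the second case, induction on the length gives $H^1(\wt U,\OO_{\wt U}\otimes_\Lambda M)=0$, so $T$ is exact. A presentation of $M$ then shows that $T(M)=T(\Lambda)\otimes_\Lambda M$. Hence $T(\Lambda)$ is flat and $T(\Lambda)\otimes_\Lambda k=A$.
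\end{proof}

\section{Cyclic powers and their Verschiebung.}

\subsection{The transfer as a Verschiebung.}

In this subsection we find the analogues, for an action of $G$, of the projection formula and of the product formula.

\begin{construction}
Let $G$ act on a ring $S$. The \textbf{transfer} and the \textbf{norm} are the maps $V,N:S\to S^G$ given by
$$
V(x)=\sum_{g\in G}g(x),\qquad N(x)=\prod_{g\in G}g(x).
$$
The transfer is $S^G$-linear and $V(1)=p$. In particular $V(S)$ is an ideal of $S^G$ containing $p$.
\end{construction}

The norm plays the role of the Teichm\"uller map. The following lemma is the analogue of the identity $V([x]^py)=[x]V(y)$.

\begin{lem}\label{projection}
For every $x\in S$ there are $c_1,\dots,c_p\in V(S)$ such that, for all $y\in S$,
$$
V(x^py)=N(x)V(y)+\sum_{i=1}^pc_iV(x^{p-i}y).
$$
\end{lem}

\begin{proof}
Let $e_i\in S^G$ be the $i$-th elementary symmetric function of the elements $g(x)$, so that $x^p=\sum_{i=1}^p(-1)^{i-1}e_ix^{p-i}$. For $0<i<p$, the group $G$ acts freely on its $i$-element subsets, hence $e_i\in V(S)$. The last coefficient $(-1)^{p-1}e_p$ is congruent to $N(x)$ modulo $pS^G\subset V(S)$. It remains to multiply by $y$ and apply $V$.
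\end{proof}

Given elements $f_i$ of a ring and a set of indices $K$, we write $f_K=\prod_{i\in K}f_i$, with $f_\emptyset=1$. For $K\subset\{1,\dots,p\}$, we denote by $K^c$ the complement in $\{1,\dots,p\}$.

\begin{prop}\label{quadratic}
Let $E\subset S$ be a subring, and let $I_E\subset S^G$ be the ideal generated by $V(E)$. For all $f_0,\dots,f_p\in E$ we have
\begin{equation}\label{quadratic_relation}
\sum_{K\subset\{1,\dots,p\}}(-1)^{|K|}\,V(f_K)\,V(f_0f_{K^c})\ \in\ I_E^3.
\end{equation}
\end{prop}

\begin{proof}
For a permutation $s$ of $\{0,\dots,p\}$, let $V_s$ be the product of the elements $V(f_O)$ over all orbits $O$ of $s$. We first check the identity
\begin{equation}\label{frobenius}
\sum_s\sgn(s)V_s=0.
\end{equation}
Expanding the transfers, we see that $V_s$ is the sum of the products $\prod_i\gamma_i(f_i)$ over all functions $\gamma:\{0,\dots,p\}\to G$ with $\gamma\circ s=\gamma$. No such function is injective. Hence the stabilizer of each $\gamma$ contains a transposition, and the signs of its elements add up to zero. This proves (\ref{frobenius}).

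Now multiply (\ref{frobenius}) by $(-1)^{p-1}$ and reduce it modulo $I_E^3$. Permutations with at least three orbits contribute zero. Since $p=V(1)\in I_E$, the integer coefficient of a product of two transfers matters only modulo $p$.

There are $p!$ permutations with one orbit, each of sign $(-1)^p$. By Wilson's theorem their contribution is
$$
-(p-1)!\,V(1)V(f_0\cdots f_p)\equiv V(1)V(f_0\cdots f_p),
$$
which is the term $K=\emptyset$ of (\ref{quadratic_relation}).

A permutation with two orbits has sign $(-1)^{p-1}$. Let $K$ be its orbit not containing $0$, and let $i=|K|$. There are $(i-1)!\,(p-i)!$ such permutations for each nonempty $K\subset\{1,\dots,p\}$, and
$$
(i-1)!\,(p-i)!=(p-1)!\Big/\binom{p-1}{i-1}\equiv(-1)^i\pmod p.
$$
This gives the remaining terms of (\ref{quadratic_relation}).
\end{proof}

\begin{rem}
The product formula (\ref{product}) can be written as $V(1)V(f_0f_1)-V(f_1)V(f_0)=0$ when $V(1)=p$. This is the sum (\ref{quadratic_relation}) with $\{1,\dots,p\}$ replaced by $\{1\}$. So Proposition \ref{quadratic} is a product formula of order $p$, while the one in a Cartier ring has order $1$.
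\end{rem}

\subsection{The obstruction modulo $p^3$.}

As in the proof of Proposition \ref{no_witt}, we divide the transfer by a suitable element, and test the resulting functional against the product formula.

\begin{construction}\label{functional}
Suppose that we are given the following data:
\begin{itemize}
\item a ring $S$ with an action of $G$, and elements $x_1,\dots,x_r\in S$;
\item a principal Artin ring $(B,\m_B)$ with residue field $\kappa$ of characteristic $p$;
\item a ring map $\phi:S^G\to B$ such that $\phi(V(S))\subset\m_B$.
\end{itemize}
Let $a_i\in\kappa$ be the residue class of $\phi(N(x_i))$, and put
$$
L=\kappa[T_1,\dots,T_r]/(T_1^p-a_1,\dots,T_r^p-a_r).
$$
For $f\in\Z[T_1,\dots,T_r]$, write $v(f)=\phi(V(f(x_1,\dots,x_r)))$. Let $J\subset\m_B$ be the ideal generated by all $v(f)$. It contains $v(1)=p$.

Assume that $J\neq0$, and choose a generator $\varepsilon$ of $J$. It is a basis of the $\kappa$-vector space $J/\m_BJ$, so the formula
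$$
v(f)\equiv\varepsilon\,\theta(f)\pmod{\m_BJ}
$$
defines an additive map $\theta:\Z[T_1,\dots,T_r]\to\kappa$. It is nonzero because the $v(f)$ generate $J$. By Lemma \ref{projection}, we have $\theta(T_i^pf)=a_i\theta(f)$. Therefore $\theta$ induces a nonzero $\kappa$-linear map
$$
\theta:L\longrightarrow\kappa,
$$
which we call the \textbf{divided transfer}. If $L$ is a field, then the bilinear form $(f,f')\mapsto\theta(ff')$ on $L$ is nondegenerate.
\end{construction}

\begin{Theor}\label{obstruction}
In the situation of Construction \ref{functional}, assume that $r=2$ and that $L$ is a field. Then $J^2=0$. In particular, $p^2=0$ in $B$.
\end{Theor}

\begin{proof}
Suppose that $J^2\neq0$. Then $\varepsilon^2$ is a basis of $J^2/\m_BJ^2$, and $J^3\subset\m_BJ^2$. Apply $\phi$ to (\ref{quadratic_relation}), where $E$ is the subring generated by $x_1,x_2$, and read the result in $J^2/\m_BJ^2$. We obtain
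\begin{equation}\label{theta_relation}
\sum_{K\subset\{1,\dots,p\}}(-1)^{|K|}\,\theta(f_K)\,\theta(f_0f_{K^c})=0
\end{equation}
for all $f_0,\dots,f_p\in\Z[T_1,T_2]$. The left hand side is $\kappa$-multilinear, so (\ref{theta_relation}) holds for all $f_0,\dots,f_p\in L$.

Consider the ring $L\otimes_\kappa L$, and write $\partial f=1\otimes f-f\otimes1$. Then (\ref{theta_relation}) says that
$$
(\theta\otimes\theta)\bigl((1\otimes f_0)\,\partial f_1\cdots\partial f_p\bigr)=0.
$$
Let $\dd$ be the kernel of the multiplication map $L\otimes_\kappa L\to L$. If $\sum u_j\otimes w_j\in\dd$, then $\sum u_j\otimes w_j=-\sum(1\otimes w_j)\,\partial u_j$. It follows that the elements $(1\otimes f_0)\,\partial f_1\cdots\partial f_p$ span $\dd^p$. Hence $\theta\otimes\theta$ vanishes on the ideal $\dd^p$.

The bilinear form on $L\otimes_\kappa L$ defined by $\theta\otimes\theta$ is the tensor square of a nondegenerate form, so it is nondegenerate. Thus $\theta\otimes\theta$ vanishes on no nonzero ideal, and $\dd^p=0$. On the other hand,
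$$
L\otimes_\kappa L\simeq L[\xi_1,\xi_2]/(\xi_1^p,\xi_2^p),\qquad\xi_i=\partial T_i,
$$
and $\xi_1^{p-1}\xi_2$ is a nonzero element of $\dd^p$. This is a contradiction.
\end{proof}

For $r=1$ the ideal $\dd^p$ is zero, and this argument gives nothing. There is still an obstruction when $B$ is unramified.

\begin{prop}\label{parity}
In the situation of Construction \ref{functional}, assume that $p$ is odd, that $r=1$, that $L$ is a field, and that $\m_B=pB$. Then $p^p=0$ in $B$.
\end{prop}

\begin{proof}
Suppose that $p^p\neq0$. We have $J=pB$, and we take $\varepsilon=p$. Consider the $p\times p$ matrix $M=(g(x_1)^j)$, where $g\in G$ and $0\leq j<p$. The group $G$ permutes its rows by even permutations, so $\det M\in S^G$. Since $M^{\mathrm t}M=(V(x_1^{i+j}))_{i,j}$, we get
$$
\phi(\det M)^2=\det\bigl(v(T_1^{i+j})\bigr)=p^pu,
$$
where $u\in B$ lifts $\det(\theta(T_1^{i+j}))$. By nondegeneracy, $u$ is a unit. But a nonzero square in $B$ is a unit times an even power of $p$, and the exponent of a nonzero element is well defined. This is a contradiction.
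\end{proof}

\subsection{Pinched cyclic powers.}

Fix $d\geq1$, and write $Y=Y_d$ and $Z=Z_d$. The variety $Y$ is normal, projective and geometrically integral, being the quotient of $(\PP^d)^p$ by a finite group. We let $\mathcal I=V(q_*\OO)$ be the ideal of $Z$.

\begin{lem}\label{tate}
Let $R$ be an $\Fp$-algebra, and let $G$ act on $S=R^{\otimes p}$ by cyclic permutation. The map $r\mapsto r^{\otimes p}=N(r\otimes1\otimes\dots\otimes1)$ induces a ring isomorphism
$$
R\xrightarrow{\ \sim\ }S^G/V(S).
$$
The multiplication map $S^G\to R$ kills $V(S)$, and corresponds to the Frobenius of $R$ under this isomorphism.
\end{lem}

\begin{proof}
The map is multiplicative. It is additive modulo $V(S)$, because the mixed terms of $(r+r')^{\otimes p}$ form free orbits. Choose a basis $\{e\}$ of $R$ over $\Fp$. The group $G$ permutes the induced basis of $S$. The fixed basis vectors are the $e^{\otimes p}$, and all other orbits are free. Thus $S^G$ is the direct sum of the span of the $e^{\otimes p}$ and the span of the free orbit sums, and the latter is $V(S)$. This proves that the map is bijective. Finally, multiplication sends $V(S)$ to $pR=0$, and $r^{\otimes p}$ to $r^p$.
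\end{proof}

Away from the diagonal, $G$ acts freely on $(\PP^d)^p$. There $q$ is a $G$-torsor and the transfer is surjective. The diagonal is covered by the open sets $U^p$ with $U\subset\PP^d$ affine. Lemma \ref{tate} therefore shows that $Z\simeq\PP^d$, that $q^{-1}(Z)$ is set-theoretically the diagonal, and that the map from the diagonal to $Z$ is the Frobenius of $\PP^d$.

\begin{rem}\label{Y_lifts}
The quotient $(\PP^d_{\Z_p})^p/G$ is a projective lifting of $Y$, and its formation commutes with base change. Indeed, this is clear where the action is free. The diagonal is covered by the open sets $(\mathbb A^d)^p$ coming from the standard charts, and there $G$ permutes the monomials, so the orbit sums form a basis of the invariants over any base ring.
\end{rem}

\begin{construction}\label{pinch}
Let $C$ be the projective nodal curve obtained from $\PP^1$ by identifying $0$ and $\infty$, and let $\nu:Y\times\PP^1\to Y\times C$ be the induced finite map. Regard $Y$ as the fiber of $Y\times C$ over the node. The formula $\rho(f)=f|_{Y\times\{0\}}-f|_{Y\times\{\infty\}}$ defines a surjection of coherent sheaves
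$$
\rho:\nu_*\OO_{Y\times\PP^1}\longrightarrow\OO_Y
$$
on $Y\times C$. The subsheaf $\mathcal A=\rho^{-1}(\mathcal I)$ consists of the functions with equal restrictions to $Z\times\{0\}$ and $Z\times\{\infty\}$, so it is a coherent subalgebra. We define
$$
X_d:=\Spec_{Y\times C}(\mathcal A).
$$
\end{construction}

\begin{prop}\label{X_split}
For every $d\geq1$, the varieties $Y$ and $X_d$ are $F$-split, and $X_d$ has the properties listed in Theorem \ref{main_theorem}(1).
\end{prop}

\begin{proof}
The scheme $X_d$ is finite over $Y\times C$, hence projective. It is geometrically integral because $\mathcal A$ is a subalgebra of $\nu_*\OO_{Y\times\PP^1}$. Over $(Y\setminus Z)\times C$ it coincides with the smooth variety $(Y\setminus Z)\times\PP^1$, and the complement of this open set has dimension $d+1$. This gives the statements about dimension and smoothness.

A toric variety over $\Fp$ has a standard splitting $\sigma$, which sends a character $\chi^m$ to $\chi^{m/p}$ if $m$ is divisible by $p$, and to $0$ otherwise. On $(\PP^d)^p$ and on $(\PP^d)^p\times\PP^1$ this splitting commutes with $G$. Hence it induces splittings of $Y$ and of $Y\times\PP^1$, and it commutes with the transfer. In particular $\sigma(\mathcal I)\subset\mathcal I$. It also commutes with restriction to the fibers over $0$ and $\infty$, hence with $\rho$. Therefore $\sigma(\mathcal A)\subset\mathcal A$, and $\sigma$ defines a splitting of $X_d$.
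\end{proof}

\begin{lem}\label{pair_to_X}
Let $\Lambda$ be a noetherian local ring. A lifting $(\wt Y,\wt Z)$ of the pair $(Y,Z)$ to $\Lambda$ gives a lifting of $X_d$, which is projective if $\wt Y$ is.
\end{lem}

\begin{proof}
Perform Construction \ref{pinch} over $\Lambda$. The resulting algebra is the kernel of the surjection $\nu_*\OO_{\wt Y\times\PP^1}\to\OO_{\wt Z}$ between $\Lambda$-flat sheaves. So it is flat, and its formation commutes with passage to the special fiber.
\end{proof}

We will need explicit coordinates on one affine open subset.

\begin{ex}\label{chart}
Let $k$ be a field of characteristic $p$. Choose a coordinate $t$ on $\PP^1\setminus\{1\}$ which takes the values $0$ and $1$ at the points $0$ and $\infty$. Put
$$
S=k[z_1,\dots,z_d]^{\otimes p}[t],\qquad A=S^G,\qquad I=V(S),
$$
where $G$ fixes $t$. Let $x_i=z_i\otimes1\otimes\dots\otimes1$, and let $a_i$ be the class of $N(x_i)$ modulo $I$. By Lemma \ref{tate} and base change to $k$,
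$$
A/I=R'[t],\qquad R'=k[a_1,\dots,a_d].
$$
Write $\overline f\in R'[t]$ for the class of $f\in A$. The ring
$$
D=\{f\in A:\ \overline f(0)=\overline f(1)\}
$$
is the coordinate ring of the base change to $k$ of an affine open subset of $X_d$. The ideal $\cc=I+t(t-1)A$ of $A$ is contained in $D$, and $A/\cc=R'\times R'$. The $D$-module $A/D$ is generated by $t$, and the annihilator of this generator is $\cc$.
\end{ex}

\subsection{Liftings of pinched cyclic powers.}

The next proposition is the geometric step of the proof. It says that an arbitrary lifting of $X_d$ carries the data of Construction \ref{functional}.

\begin{prop}\label{forcing}
Assume that $d(p-1)\geq3$, and keep the notation of Example \ref{chart}. Let $\Lambda$ be a principal Artin ring with residue field $k$, and suppose that $D$ lifts to $\Lambda$. Then there exist:
\begin{itemize}
\item a lifting $\wt S$ of $S$ together with its $G$-action;
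\item a flat local $\Lambda$-algebra $B$ with maximal ideal $\m B$ and residue field $\kappa=k(a_1,\dots,a_d)$;
\item a ring map $\phi:\wt S^G\to B$ whose composition with $B\to\kappa$ is
$$
\wt S^G\longrightarrow A\longrightarrow R'[t]\xrightarrow{\ t\mapsto0\ }R'\subset\kappa.
$$
\end{itemize}
\end{prop}

\begin{proof}
Let $\wt D$ be a lifting of $D$. We will lift in turn the normalization, the conductor and the $G$-cover.

\emph{Step 1: the normalization.} We have $A=A_0[t]$ and $I=I_0[t]$, where $A_0$ is a normal domain and $I_0\subset A_0$ is an ideal of height $d(p-1)$. Hence $I_0$ contains a regular sequence of length $2$. The monic polynomial $t(t-1)$ extends it to a regular sequence of length $3$ in $\cc$. So $I$ has depth at least $2$ and $\cc$ has depth at least $3$, as ideals of $A$.

Since $\cc$ is an ideal of both $D$ and $A$, the complements of its zero loci in $\Spec D$ and in $\Spec A$ are the same scheme $U_1$. The ring $\wt D$ gives a lifting $\wt U_1$ of it. By Lemma \ref{depth}(2), the ring $\wt A=\Gamma(\wt U_1,\OO)$ is a lifting of $A$. The restriction map $\wt D\to\wt A$ lifts the inclusion $D\subset A$.

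\emph{Step 2: the conductor.} By Lemma \ref{injective}, the map $\wt D\to\wt A$ is injective and $Q=\wt A/\wt D$ is flat over $\Lambda$. We have $Q/\m Q=A/D$, so the $\wt D$-module $Q$ is generated by a lift of $t$. Let
$$
\wt\cc=\{f\in\wt D:\ f\wt A\subset\wt D\}
$$
be its annihilator. This is an ideal of both $\wt D$ and $\wt A$, and $\wt D/\wt\cc\simeq Q$. Reducing this isomorphism modulo $\m$, we see that the image of $\wt\cc$ in $D$ is the annihilator of $t\in A/D$, which is $\cc$.

The ring $\wt A/\wt\cc$ is an extension of $Q$ by $\wt D/\wt\cc$, so it is flat over $\Lambda$. Thus it is a lifting of $A/\cc=R'\times R'$. Let $B$ be its localization at the generic point of the component $t=0$. Then $B$ is flat over $\Lambda$ and $B/\m B=\kappa$. We obtain a map $\wt A\to B$ lifting the map $A\to\kappa$ in the statement.

\emph{Step 3: the $G$-cover.} Let $U_2\subset\Spec A$ be the complement of the zero locus of $I$, and let $\wt U_2\subset\Spec\wt A$ be the corresponding open subscheme. The preimage $U_2'\subset\Spec S$ of $U_2$ is the complement of the fixed locus, and $U_2'\to U_2$ is a $G$-torsor. Since \'etale covers lift uniquely along nilpotent thickenings, this torsor lifts to a $G$-torsor $\wt U_2'\to\wt U_2$.

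The ring $S$ is regular and the fixed locus has codimension $d(p-1)\geq3$. By Lemma \ref{depth}(2), the ring $\wt S=\Gamma(\wt U_2',\OO)$ is a lifting of $S$, compatibly with the action of $G$. By Lemma \ref{depth}(1),
$$
\wt S^G=\Gamma(\wt U_2,\OO)=\wt A.
$$
We let $\phi$ be the map of Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Statement 1 is Proposition \ref{X_split}. If $p^2=0$ in $\Lambda$, then the lifting of Theorem \ref{classical} gives a lifting to $\Lambda$ by base change.

Conversely, let $\Lambda$ be a principal Artin ring, and suppose that $X_d$ lifts to $\Lambda$. Then the ring $D$ of Example \ref{chart} lifts as well, and this is all we will use. Our assumptions give $d\geq2$ and $d(p-1)\geq3$. Let $\wt S$, $B$ and $\phi$ be as in Proposition \ref{forcing}, and choose lifts $\wt x_1,\wt x_2\in\wt S$ of $x_1,x_2$.

The ring $B$ is a principal Artin ring. Transfers in $\wt S^G$ reduce to elements of $I$, so $\phi(V(\wt S))\subset\m B$. The residue class of $\phi(N(\wt x_i))$ is $a_i$, and
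$$
\kappa[T_1,T_2]/(T_1^p-a_1,T_2^p-a_2)=k(T_1,T_2,a_3,\dots,a_d)
$$
is a field. By Theorem \ref{obstruction}, $p^2=0$ in $B$. Since $B$ is faithfully flat over $\Lambda$, we get $p^2=0$ in $\Lambda$. This proves statement 2.

For statement 3, let $\Lambda$ be a noetherian local ring of residue characteristic $p$ in which $p$ is not nilpotent. The quotient of $\Lambda$ by a prime ideal not containing $p$ is a noetherian local domain of characteristic zero. It is not a field, so it is dominated by a discrete valuation ring $O$ \cite[Tag 00PH]{Stacks}. The local map $\Lambda\to O/p^3$ factors through some $\Lambda/\m^n$. Hence a lifting or a formal lifting over $\Lambda$ would give a lifting to the principal Artin ring $O/p^3$, in which $p^2\neq0$. This contradicts statement 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramified}]
The variety $X_1$ is projective and $F$-split by Proposition \ref{X_split}. Suppose that it lifts to $\W_{p+1}(k)$. Since $p-1\geq3$, Proposition \ref{forcing} applies, and it gives a ring $B$ with maximal ideal $pB$ in which $p^p\neq0$. As in the previous proof, a lift of $x_1$ puts us in the situation of Construction \ref{functional}, now with $r=1$ and $L=k(T_1)$. This contradicts Proposition \ref{parity}.

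Let $\zeta=\zeta_p$ and $O=\Z_p[\zeta]$. By Remark \ref{Y_lifts}, the scheme $\wt Y=(\PP^1_O)^p/G$ is a projective lifting of $Y_1$. Consider the map
$$
\PP^1_O\longrightarrow(\PP^1_O)^p,\qquad z\longmapsto(z,\zeta z,\dots,\zeta^{p-1}z).
$$
Replacing $z$ by $\zeta z$ permutes the coordinates cyclically. So the composition to $\wt Y$ factors through the quotient map $\PP^1_O\to\PP^1_O$, $z\mapsto z^p$, and defines a morphism $j:\PP^1_O\to\wt Y$.

On the special fiber, the displayed map is the diagonal and $z\mapsto z^p$ is the Frobenius, which is faithfully flat. By Lemma \ref{tate}, the special fiber of $j$ is therefore the closed immersion of $Z_1$ into $Y_1$. As both schemes are proper over $O$, the map $j$ is a closed immersion. Hence the pair $(Y_1,Z_1)$ lifts to $O$, and Lemma \ref{pair_to_X} gives a projective lifting of $X_1$.
\end{proof}

The liftings of normal $F$-split surfaces constructed in \cite{BBKW24} are equisingular. In higher dimensions, a normal $F$-split variety may lift while its singular locus cannot be lifted with it.

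\begin{cor}
Let $d$ be as in Theorem \ref{main_theorem}. Then $Y_d$ is a normal projective $F$-split variety which lifts to $\Z_p$, and its singular locus is $Z_d\simeq\PP^d$. The pair $(Y_d,Z_d)$ lifts neither to $\W_3(k)$, for $k$ perfect, nor to a noetherian local domain of characteristic zero.
\end{cor}

\begin{proof}
The map $q$ is ramified exactly over $Z_d$, which has codimension at least $2$. By purity of the branch locus, $Y_d$ is singular at every point of $Z_d$. The other statements follow from Proposition \ref{X_split}, Remark \ref{Y_lifts}, Lemma \ref{pair_to_X} and Theorem \ref{main_theorem}.
\end{proof}

\subsection{Application: functorial liftings of affine spaces.}

Construction \ref{canonical} gives a functor from the category $\mathcal S$ of Theorem \ref{functorial} to flat $\Z/p^2$-algebras. To show that no such functor exists modulo $p^3$, we resolve a cyclic power by objects of $\mathcal S$.

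\begin{lem}\label{presentation}
Let $A$ be a finitely generated $\Fp$-algebra with a Frobenius splitting $\sigma_A$. There is an object $P$ of $\mathcal S$ and a surjection $P\to A$ commuting with the splittings.
\end{lem}

\begin{proof}
Choose a surjection $\pi:P\to A$ from a finitely generated polynomial ring. The monomials $u$ with all exponents less than $p$ form a basis of $P$ over its subring of $p$-th powers. For each of them choose a preimage $\sigma(u)$ of $\sigma_A(\pi(u))$, with $\sigma(1)=1$. The formula $\sigma(\sum f_u^pu)=\sum f_u\sigma(u)$ defines the required splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functorial}]
Suppose that $\mathcal L$ is such a functor. Endow $S=\Fp[z_1,z_2]^{\otimes p}$ with the standard splitting, which commutes with $G$. It induces splittings of $A=S^G$ and of $R'=A/V(S)$, and $R'=\Fp[a_1,a_2]$ by Lemma \ref{tate}. Thus $S$ and $R'$ are objects of $\mathcal S$, and $G$ acts on $\wt S=\mathcal L(S)$.

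Choose a surjection $P_0\to A$ as in Lemma \ref{presentation}. The ring $P_0\times_AP_0$ is finite over $P_0$ and inherits a splitting, so the lemma also gives a surjection $P_1\to P_0\times_AP_0$. We get two morphisms $P_1\rightrightarrows P_0$ in $\mathcal S$, whose coequalizer in rings is $A$. Let $\wt A$ be the coequalizer in rings of $\mathcal L(P_1)\rightrightarrows\mathcal L(P_0)$. Then $\wt A/p=A$, and the morphisms $P_0\to S$ and $P_0\to R'$ induce ring maps
$$
\wt S^G\longleftarrow\wt A\longrightarrow\mathcal L(R').
$$

The left map is injective by Lemma \ref{injective}, applied to $\wt A\to\wt S$. It is also surjective. Indeed, if $s\in p^i\wt S$ is invariant and $i\leq2$, then its class in $p^i\wt S/p^{i+1}\wt S\simeq S$ lies in $A$. So we can subtract from $s$ an element of $p^i\wt A$ to move it into $p^{i+1}\wt S$, and the process ends after three steps.

Let $B$ be the localization of $\mathcal L(R')$ at the prime ideal generated by $p$. It is a principal Artin ring with residue field $\Fp(a_1,a_2)$, and $p^2\neq0$ in $B$. The composition $\phi:\wt S^G\simeq\wt A\to B$ lifts $A\to A/V(S)\subset\Fp(a_1,a_2)$. Hence it sends transfers into $pB$, and it sends the norm of a lift of $z_i\otimes1\otimes\dots\otimes1$ to a lift of $a_i$. Theorem \ref{obstruction} now gives $p^2=0$ in $B$, a contradiction.
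\end{proof}

\end{document}
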